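\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{{\bf E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\fix}{P_{\mathrm{fix}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{Satisfiability and Fixation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Livnat, Papadimitriou, Rubinstein, Valiant and Wan proved that a
recombining population of truth assignments on $n$ variables fixes a satisfying
assignment of any Boolean function, if satisfaction carries an advantage
$\eps<1/n$ and the population is polynomially large. We show that, in their model,
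every Boolean function is fixed with nearly the same probability as a single gene.
If the population has size $N$ and the initial satisfaction probability is $p$, this
probability is $(1-e^{-2N\eps p})/(1-e^{-2N\eps})$ up to a factor
$1+O(\eps+1/N)$, whatever the function and whatever $n$. Failure is exponentially
unlikely at every strength of selection, including lethal selection, which proves
their conjecture. We also lower the number of generations from $O(\eps n^8N^4)$ to
$N\ln n+O(\eps N^2)$, and show that the first term is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}
Population genetics has a precise account of how one advantageous gene spreads. A
trait that requires the right combination of many genes is harder to understand.
Recombination takes good combinations apart in every generation, and no gene need
be of any use on its own. How large must a population be for such a trait to take
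over? How long does this take? And how do the answers depend on the number of genes
and on the way they interact?

Livnat, Papadimitriou, Rubinstein, Valiant and Wan \cite{LPRVW} made these questions
precise by taking the trait to be an arbitrary Boolean function, and gave polynomial
bounds for very weak selection. In this paper we show that, in their model, the
required population size does not depend on the number of genes at all. Unless
selection is very strong, it does not depend on the function either, beyond a
constant factor, once the initial frequency of the trait is given.

\paragraph{Motivating example: one gene.} Suppose that an allele has frequency $p$ in
a population of $N$ haploid individuals, and multiplies the fitness of its carriers
by $1+\eps$. Put
\[
K(c,p)=\frac{1-e^{-cp}}{1-e^{-c}}.
\]
Kimura's diffusion approximation \cite{Kimura} gives $K(2N\eps,p)$ for the probability
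that the allele takes over. For the discrete Wright--Fisher chain, Moran \cite{Moran}
proved that this probability lies between $K(2N\eps/(1+\eps),p)$ and $K(2N\eps,p)$.
His method compares the chain with exponential sub- and supermartingales; see
\cite{CAMR} for an account and an extension.

The formula comes from a ratio. In one generation, selection raises the mean fitness
by about the variance $V$ of fitness, and sampling adds noise of variance about $V/N$.
The value of $V$ sets the speed of the process, but it cancels from the probability
of success. With many genes the same first-order calculation can be made, with $V$
the part of the variance that single genes explain. This is only a heuristic: it
neglects interactions, and $V$ may well be zero, as it is for parity under the
uniform distribution. We shall prove that its conclusion is nevertheless correct,
with errors that do not grow with the number of genes.

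\subsection*{From one gene to a Boolean function}
Let $g$ be a Boolean function of $n$ genes, and let satisfying genotypes be fitter
than the others by a factor $1+\eps$. In each generation $N$ individuals are drawn
from a product distribution, and selection then reweights their allele frequencies
(Section~\ref{sec:model} has the details). Let $p$ be the initial probability of
satisfaction.

The main theorem of \cite{LPRVW} is as follows. Suppose that $\eps<1/n$, put
$\beta=\sqrt{\eps/(N(1-n\eps))}$, and suppose that $\eps p>\sqrt{2\beta\ln(2/\beta)}$.
Then after $O(\eps n^8N^4/(1-n\eps))$ generations the whole population satisfies $g$,
with probability at least $1-2\beta-2/n$. For this to say anything, $N$ must exceed
$\eps^{-3}p^{-4}$, and hence $n^3$. The authors asked whether the bounds can be
improved and whether the restriction on $\eps$ can be removed. They also conjectured
that success is almost certain for large $N$ when non-satisfying genotypes leave no
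offspring. We call this \emph{lethal selection} and write $\eps=\infty$.

\begin{thm}\label{thm:informal} {\bf (informal statement)}
Let $g$ be any Boolean function of any number $n$ of genes, and let $0<\eps\le\infty$.
The population fails to fix a satisfying genotype with probability at most
$\exp(-\Omega(Np\min\{\eps,1\}))$. For small $\eps$, it succeeds with probability
$(1\pm O(\eps+1/N))\,K(2N\eps,p)$. When $N$ is large enough for success to be likely,
$N\ln n+O(N^2\min\{\eps,1/p\})$ generations suffice.
\end{thm}

For instance, let $\eps=1/(2n)$, let $p$ be a constant, and allow failure with
probability $O(1/n)$. The bounds of \cite{LPRVW} call for more than $n^3$ individuals
and $\Omega(n^{19})$ generations. Ours call for $O(n\log n)$ individuals and
$O(n\log^2n)$ generations. The genes may also have any number of alleles, and our
guarantees extend to arbitrary fitness landscapes.

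\paragraph{Note:} We know of no earlier improvement of the theorem of \cite{LPRVW},
but several other lines of work are close. Robertson \cite{Robertson} estimated the
total response to selection of an additive trait in a finite population. Paix\~ao and
Barton \cite{PB} extended his argument to arbitrary interactions, in the regime where
drift dominates selection. Mustonen and L\"assig \cite{ML} and Hled\'ik, Barton and
Tka\v{c}ik \cite{HBT} relate the gain in fitness, or its variance, to likelihood
ratios between evolutionary histories. Our bound on the time uses a comparison of
this kind with the neutral process. The other tools that we borrow are credited where
they appear.

\subsection*{Outline of the paper}
Section~\ref{sec:model} defines the model. Section~\ref{sec:selection} studies the
selection step alone and proves the inequality on which the rest depends.
Section~\ref{sec:main} states the main result and explains its proof, which is
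carried out in the Appendix. Section~\ref{sec:discussion} describes what remains
open.

\section{Background and the model}\label{sec:model}
Gene $i$ has a finite set $A_i$ of \emph{alleles}, and a \emph{genotype} is an element
of $\Omega=A_1\times\dots\times A_n$. A \emph{fitness landscape} is a function
\[
f:\Omega\to[1-s,1],\qquad 0<s\le1 .
\]
Only ratios of fitnesses matter, so every nonnegative landscape can be scaled to this
form. We put $\eps=s/(1-s)\in(0,\infty]$. The landscape is \emph{Boolean} if
$f=1-s+sg$ for some $g:\Omega\to\{0,1\}$. For $s<1$ this is a multiple of the landscape
with values $1$ and $1+\eps$, and $s=1$ is lethal selection.

A population is described by a product distribution $\nu=\nu_1\otimes\dots\otimes\nu_n$
on $\Omega$, where $\nu_i$ lists the allele frequencies of gene $i$. We write $\nu(h)$
for the mean of a function $h$. The \emph{mean fitness} $F(\nu)=\nu(f)$ is linear in
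each $\nu_i$. Let $F_{i,a}(\nu)$ be its value when $\nu_i$ is replaced by the point mass
at $a$. The \emph{additive variance} is
\[
V(\nu)=\sum_{i=1}^n\sum_{a\in A_i}\nu_i(a)\,\bigl(F_{i,a}(\nu)-F(\nu)\bigr)^2 .
\]
With two alleles per gene, this is the weight of $f$ on the first level of the
$\nu$-biased Fourier expansion.

Fix $N\ge3$ and a product distribution $\mu^0$. Generation $t=0,1,\dots$ has two steps.
\begin{itemize}
\item \emph{Sampling.} Draw $N$ genotypes independently from $\mu^t$. Let $\nu^t$ be
the product of their $n$ empirical marginals. We write $\nu^t\sim B(\mu^t)$. Given
$\mu^t$, the marginals $\nu^t_1,\dots,\nu^t_n$ are independent.
\item \emph{Selection.} Put $\mu^{t+1}=S\nu^t$, where $S\nu$ is the product distribution
with marginals
\[
(S\nu)_i(a)=\nu_i(a)\,\frac{F_{i,a}(\nu)}{F(\nu)} .
\]
\end{itemize}
For $A_i=\{-1,1\}$ and a Boolean landscape this is exactly the process of \cite{LPRVW}.
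Under lethal selection it can happen that $F(\nu^t)=0$. We then put $S\nu^t=\nu^t$. Lost
alleles never return, so the mean fitness stays zero and the run counts as a failure.

Let $\tau$ be the first $t$ for which $\nu^t$ is a point mass, and let $X$ be the
genotype that it charges. From time $\tau$ on, every individual has genotype $X$. Each
sampling step produces a point mass with probability at least $|\Omega|^{-N}$, so $\tau$
is finite almost surely. For a Boolean landscape we put
\[
p=\mu^0(g),\qquad \fix=\Pr[g(X)=1].
\]

The use of product distributions is known as \emph{linkage equilibrium}. For weak
selection, \cite{LPRVW} motivate it by a theorem of Nagylaki \cite{Nag}. For strong
selection they propose it as a description of populations that recombine for several
generations between rounds of selection. Here it is part of the definition of the
model.

\section{Selection of any strength on arbitrary functions}\label{sec:selection}
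The analysis in \cite{LPRVW} treats selection as a short gradient step, taken one
coordinate at a time, and this is the source of the condition $\eps<1/n$. That
selection never lowers the mean fitness, however strong it is, follows from the
inequality of Baum and Eagon \cite{BE}. We need more: $S\nu$ should be nearly as fit as
\emph{every} product distribution close to $\nu$.

Let $\PP(\nu)$ be the set of product distributions with the same support as $\nu$. For
$\pi\in\PP(\nu)$ the relative entropy is
\[
D(\nu\|\pi)=\sum_x\nu(x)\ln\frac{\nu(x)}{\pi(x)}=\sum_iD(\nu_i\|\pi_i).
\]
Here and below, sums run over the support of $\nu$.

\begin{lem}\label{lem:selection}
For every landscape, every product distribution $\nu$ and every $\pi\in\PP(\nu)$,
\begin{align}
F(S\nu)&\ge F(\nu)+(1-\tfrac s2)\,V(\nu),\label{eqn:gain}\\
F(\pi)&\le F(S\nu)+\tfrac{1+s}{2}\,D(\nu\|\pi),\label{eqn:compare}\\
F(\pi)&\le F(\nu)+\tfrac14V(\nu)+3\,D(\nu\|\pi).\label{eqn:slack}
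\end{align}
\end{lem}

\begin{proof}
Assume first that $m=1-s$ is positive, so that $S\nu\in\PP(\nu)$. Abbreviate $F=F(\nu)$
and $F_{i,a}=F_{i,a}(\nu)$. For a continuous function $h$ on $[m,1]$ put
\[
I[h]=\sum_{i,a}\nu_i(a)\int_F^{F_{i,a}}(F_{i,a}-y)\,h(y)\,dy .
\]
If $h\ge0$ then each integral is nonnegative, whichever endpoint is the larger. So $I$ is
monotone in $h$, and $I[1]=V(\nu)/2$. Since $\sum_a\nu_i(a)(F_{i,a}-F)=0$ for each $i$,
Taylor's formula gives
\begin{equation}\label{eqn:taylor}
\sum_{i,a}\nu_i(a)\,\phi(F_{i,a})=I[\phi'']
\qquad\text{for smooth $\phi$ with $\phi(F)=0$.}
\end{equation}

Let $u(x)=\pi(x)-\nu(x)-\nu(x)\ln(\pi(x)/\nu(x))$. Then $u\ge0$ and
$\sum_xu(x)=D(\nu\|\pi)$. The logarithm of $\pi(x)/\nu(x)$ is a sum over genes, so for
every real $z$,
\begin{equation}\label{eqn:identity}
F(\pi)-F=\sum_{i,a}\nu_i(a)(F_{i,a}-z)\ln\frac{\pi_i(a)}{\nu_i(a)}
+\sum_x(f(x)-z)\,u(x).
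\end{equation}
All the interactions between genes are in the last sum, whose sign and size we control
through $z$.

Take $z=m$ and $\pi=S\nu$. The last sum is nonnegative, and \eqref{eqn:taylor} with
$\phi(y)=(y-m)\ln(y/F)$ gives
\begin{equation}\label{eqn:lowerI}
F(S\nu)-F\ge I\Bigl[\frac1y+\frac m{y^2}\Bigr].
\end{equation}
The function in brackets is at least $1+m=2-s$, which proves \eqref{eqn:gain}.

Now take any $z<m$ and any $\pi\in\PP(\nu)$. The last sum in \eqref{eqn:identity} is at
most $(1-z)D(\nu\|\pi)$. For each $i$, the numbers $\nu_i(a)(F_{i,a}-z)/(F-z)$ form a
probability vector. By the nonnegativity of relative entropy, the first sum is largest
when $\pi_i$ equals this vector. So \eqref{eqn:taylor} with
$\phi(y)=(y-z)\ln\frac{y-z}{F-z}$ gives
\begin{equation}\label{eqn:upperI}
F(\pi)-F\le I\Bigl[\frac1{y-z}\Bigr]+(1-z)\,D(\nu\|\pi).
\end{equation}
The choice $z=-2$ proves \eqref{eqn:slack}. For $z=m/2$ we have $1-z=(1+s)/2$. Moreover
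$(y+m)(y-m/2)\ge y^2$ for $y\ge m$, that is, $1/(y-z)\le 1/y+m/y^2$. Comparing
\eqref{eqn:upperI} with \eqref{eqn:lowerI} proves \eqref{eqn:compare}.

Finally let $s=1$. If $F(\nu)=0$, then $f$ vanishes on the support of $\nu$ and all three
claims are trivial. Otherwise apply them to $\eta+(1-\eta)f$ and let $\eta\downarrow0$.
\end{proof}

\section{The main result}\label{sec:main}
We now give the precise form of Theorem~\ref{thm:informal}.

\begin{thm}\label{thm:main}
Consider any Boolean landscape, on any number of genes with any number of alleles. Let
$N\ge3$, $0<s\le1$ and $p>0$.
\begin{enumerate}
\item[(a)] With $c_-=\dfrac{2(N-2)s}{1+5s}$, we have
\[
\fix\ \ge\ K(c_-,p)\ \ge\ 1-e^{-c_-p}.
\]
\item[(b)] If $s<1$, then with $c_+=N\eps(1+\eps)(2+\eps)$ we have
\[
\fix\ \le\ K(c_+,p)\ \le\ 1-(1-p)\,e^{-c_+p}.
\]
\item[(c)] Let $0<\delta<1$, and suppose that
\[
N\ge2+\frac{10}{sp}\ln\frac4\delta,\qquad T\ge N\ln n+31N^2\min\{\eps,1/p\}.
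\]
Then with probability at least $1-\delta$, generation $T$ consists of $N$ copies of one
satisfying genotype.
\end{enumerate}
\end{thm}

For $s<1$ we have $c_-=2(N-2)\eps/(1+6\eps)$, so both constants are close to $2N\eps$
when $\eps$ is small and $N$ is large.

\begin{cor}\label{cor:kimura}
For every Boolean function and every $\eps<\infty$,
\[
\frac{1-2/N}{1+6\eps}\ \le\ \frac{\fix}{K(2N\eps,p)}\ \le\ (1+\eps)\Bigl(1+\frac\eps2\Bigr).
\]
Under lethal selection, $\fix\ge1-e^{-(N-2)p/3}$.
\end{cor}

The last statement proves the conjecture of \cite{LPRVW}, with exact rather than near
universal satisfaction. Its exponent is optimal up to a constant factor, since a single
gene fails with probability $(1-p)^N$. Parts (a) and (b) also determine the population
size. If $\eps\le1$, $p\le1/2$ and $\delta\le1/4$, then $\Theta(\log(1/\delta)/(\eps p))$
individuals are necessary and sufficient for $\fix\ge1-\delta$, and this holds for
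\emph{each} function separately.

Parts (a) and (c) follow from a theorem about general landscapes.

\begin{thm}\label{thm:general}
Let $f:\Omega\to[1-s,1]$ be arbitrary, and put $w=F(\mu^0)$ and $k=2(N-2)/(1+5s)$.
\begin{enumerate}
\item[(a)] The sequence $\exp(-kF(\mu^t))$ is a supermartingale. Hence for all $y>0$,
\[
\Pr[\,F(\mu^t)\le w-y\text{ for some }t\,]\le e^{-ky}.
\]
\item[(b)] If $0<\delta<1$ and $(N-2)w\ge10\ln(2/\delta)$, then $\Pr[\tau>T]\le\delta$ for
every integer
\[
T\ge N\ln n+18N^2\,\frac{1-w}{w}+\frac{125N}{w}\ln\frac2\delta .
\]
\end{enumerate}
\end{thm}

The term $N\ln n$ cannot be reduced, even if we only ask that most of the population be
satisfying.

\begin{prop}\label{prop:parity}
Let $g$ be parity on $n\ge2$ bits, let $\mu^0$ be uniform, and let $0<s\le1$ and
$0<\eta<1$. If $T+1\le(1-\eta)(N-1)\ln n$, then
\[
\Pr[\nu^T(g)\ge3/4]\le2(NnT+1)\exp(-n^\eta/4).
\]
\end{prop}

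So for $N$ polynomial in $n$, the time in Theorem~\ref{thm:main}(c) has the optimal order
when $N\eps=O(\log n)$. It has the optimal leading constant when $N\to\infty$ and
$N\eps=o(\log n)$.

The rest of this section explains the proofs. As in Moran's argument for one gene, we
want an exponential supermartingale. The obstacle is that a single sampling step moves
all $n$ marginals at once, and $n$ may be far larger than $N$. We therefore avoid
expanding $F$ around $\mu^t$. Instead we show that a sample is rarely far, in relative
entropy, from a product distribution that is as fit as the one it was drawn from.

\begin{lem}\label{lem:sampling}
Let $h:\Omega\to\RR$ take values in an interval of length $r>0$, and put
\[
R(\nu)=\sup_{\pi\in\PP(\nu)}\bigl[\pi(h)-D(\nu\|\pi)\bigr],\qquad
\kappa=\frac{N-2}{1+2r}.
\]
Then $\E_{\nu\sim B(\mu)}\,e^{-\kappa R(\nu)}\le e^{-\kappa\mu(h)}$ for every product
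distribution $\mu$.
\end{lem}

This is an infimum-convolution inequality in the style of Maurey \cite{Maurey}. It passes
from one gene to $n$ genes by his induction, with no loss, because $\pi(h)$ is linear in
each marginal. For one gene it reduces to an inequality of empirical Bernstein type
(compare \cite{MP}), which we prove with the sharp leading constant.

The two lemmas fit together. Inequality \eqref{eqn:compare} says exactly that
$R(\nu)\le\frac2{1+s}F(S\nu)$ when $h=\frac2{1+s}f$. In words, selection recovers what
sampling has lost. This gives Theorem~\ref{thm:general}(a), and
Theorem~\ref{thm:main}(a) follows by passing to the limit.

For the opposite bound we exhibit one way to lose fitness (Lemma~\ref{lem:reverse}). The
sample may by chance look as if selection had acted in the wrong direction. The relative
entropy of this event is small enough to make $\exp(-k_+F(\nu^t))$ a submartingale, with
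$k_+$ close to $2N$ when selection is weak.

Finally, without selection all genes become fixed after about $N\ln n$ generations
(Lemma~\ref{lem:neutral}). Selection changes the law of a generation by an amount governed
by $V/F^2$. By \eqref{eqn:gain} it can do so only by raising the mean fitness, which is at
most $1$. Inequality \eqref{eqn:slack} turns this into a bound on the sum of $V/F^2$ over
all time (Lemma~\ref{lem:budget}), and a change of measure completes the proof.

\section{Discussion}\label{sec:discussion}
In this model, under weak selection, the complexity of a trait has almost no effect on its
chance of being fixed. Parity, a threshold and a single gene fare alike if they start at
the same frequency. The number of genes enters our bounds only through the time, and only
logarithmically. Several restrictions discussed in \cite{LPRVW} can now be dropped.
\begin{itemize}
\item \emph{Number of alleles.} It appears in none of the bounds.
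\item \emph{Fitness landscape.} By Theorem~\ref{thm:general}(a), the genotype that is fixed
is rarely much less fit than the initial average. Suppose, as in \cite{LPRVW}, that the
fitness values lie in two separated bands. If the initial mean exceeds the top of the lower
band by $y$, then the population ends in the upper band with probability at least
$1-e^{-ky}$.
\item \emph{Constant population size.} The proof of Theorem~\ref{thm:general}(a) treats one
generation at a time, so it only needs each generation to have at least $N$ individuals.
\end{itemize}

Other questions remain. We have kept the assumption of linkage equilibrium, and we prove
nothing about the exact recurrence for genotype frequencies. Haploidy is also essential to
our argument, since it makes $F$ linear in each marginal.

Under strong selection the constants $c_-$ and $c_+$ are far apart, and some gap is
unavoidable. With lethal selection and a uniform start, the conjunction of $n$ variables has
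$p=2^{-n}$, yet it fails with probability at most $n2^{-N}$. We do not know whether a single
gene is asymptotically the worst case, that is, whether the factor $1/3$ in
Corollary~\ref{cor:kimura} can be replaced by $1-o(1)$.

Lastly, we have no example that requires the term quadratic in $N$ in the time bound. It
accounts for the possibility that selection keeps some genes from becoming fixed for a long
time. Can it be replaced by $N$ times a polynomial in $\log N$ and $\log n$?

\begin{thebibliography}{99}
\bibitem{BE} L.~E. Baum and J.~A. Eagon. An inequality with applications to statistical
estimation for probabilistic functions of Markov processes and to a model for ecology.
\emph{Bull. Amer. Math. Soc.} 73:360--363, 1967.
\bibitem{CAMR} T.~Chumley, O.~Aydogmus, A.~Matzavinos and A.~Roitershtein. Moran-type bounds
for the fixation probability in a frequency-dependent Wright--Fisher model.
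arXiv:1609.00838, 2016.
\bibitem{HBT} M.~Hled\'ik, N.~Barton and G.~Tka\v{c}ik. Accumulation and maintenance of
information in evolution. \emph{PNAS} 119(36):e2123152119, 2022.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.
\bibitem{Kimura} M.~Kimura. On the probability of fixation of mutant genes in a population.
\emph{Genetics} 47:713--719, 1962.
\bibitem{Kingman} J.~F.~C. Kingman. On the genealogy of large populations.
\emph{J. Appl. Probab.} 19A:27--43, 1982.
\bibitem{LPRVW} A.~Livnat, C.~Papadimitriou, A.~Rubinstein, G.~Valiant and A.~Wan.
Satisfiability and evolution. \emph{FOCS}, 2014. arXiv:1312.1983.
\bibitem{MP} A.~Maurer and M.~Pontil. Empirical Bernstein bounds and sample variance
penalization. \emph{COLT}, 2009.
\bibitem{Maurey} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}
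1:188--197, 1991.
\bibitem{Moran} P.~A.~P. Moran. The survival of a mutant gene under selection. II.
\emph{J. Austral. Math. Soc.} 1:485--491, 1960.
\bibitem{ML} V.~Mustonen and M.~L\"assig. Fitness flux and ubiquity of adaptive evolution.
\emph{PNAS} 107:4248--4253, 2010.
\bibitem{Nag} T.~Nagylaki. The evolution of multilocus systems under weak selection.
\emph{Genetics} 134:627--647, 1993.
\bibitem{PB} T.~Paix\~ao and N.~H. Barton. The effect of gene interactions on the long-term
response to selection. \emph{PNAS} 113(16):4422--4427, 2016.
\bibitem{Robertson} A.~Robertson. A theory of limits in artificial selection.
\emph{Proc. R. Soc. Lond. B} 153:234--249, 1960.
\end{thebibliography}

\appendix
\section{Outline of proof}
Appendix~\ref{sec:onestep} concerns a single generation. It proves
Lemma~\ref{lem:sampling}, deduces Theorem~\ref{thm:general}(a), and proves the reverse
inequality. Appendix~\ref{sec:time} bounds the time to fixation and proves
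Theorem~\ref{thm:general}(b). Appendix~\ref{sec:final} assembles Theorem~\ref{thm:main}
and Corollary~\ref{cor:kimura}. Appendix~\ref{sec:parity} proves
Proposition~\ref{prop:parity}.

\section{Sampling and selection in one generation}\label{sec:onestep}
\subsection{Preliminaries}
We use Ville's maximal inequality: a nonnegative supermartingale $(M_t)$ satisfies
$\Pr[\sup_tM_t\ge\lambda]\le\E M_0/\lambda$ for all $\lambda>0$. We also use the bound
\begin{equation}\label{eqn:log}
\ln(1+x)\ge x-\frac{x^2}{2(1-\rho)}\qquad\text{for }|x|\le\rho<1,
\end{equation}
which follows from the power series of the logarithm. The next claim is the two-sample case
of the inequality that we need.

\begin{claim}\label{claim:pair}
Let $Y_1,Y_2$ be independent copies of a random variable $Y$ that takes finitely many values,
all in an interval of length $\rho\in(0,1)$. Then
\[
\E\exp\Bigl(Y_1+Y_2-\frac{(Y_1-Y_2)^2}{2(1-\rho)}\Bigr)\le e^{2\E Y}.
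\]
\end{claim}
\begin{proof}
Let $\Lambda(\theta)=\ln\E e^{\theta Y}$. Then $\Lambda''(\theta)$ and $\Lambda'''(\theta)$ are
the second and third central moments of $Y$ under the law tilted by $e^{\theta Y}$. Hence
$|\Lambda'''|\le\rho\Lambda''$. With $v=\Lambda''(1)$, it follows that
$\Lambda''(\theta)\le ve^{\rho(1-\theta)}$ on $[0,1]$. Therefore
\[
\Lambda(1)-\E Y=\int_0^1(1-\theta)\Lambda''(\theta)\,d\theta\le\gamma v,
\quad\text{where}\quad
\gamma=\int_0^1xe^{\rho x}\,dx=\frac{1-(1-\rho)e^\rho}{\rho^2}.
\]
By \eqref{eqn:log} with $x=-\rho$, we have
$e^{-\rho^2/(2(1-\rho))}\le(1-\rho)e^\rho=1-\gamma\rho^2$. By convexity,
$e^{-z/(2(1-\rho))}\le1-\gamma z$ for all $z\in[0,\rho^2]$. Under the law tilted by
$e^{Y_1+Y_2}$, the two variables are still independent and identically distributed, and
$(Y_1-Y_2)^2$ has mean $2v$. So the expectation in the claim is at most
\[
e^{2\Lambda(1)}(1-2\gamma v)\le e^{2\Lambda(1)-2\gamma v}\le e^{2\E Y}.\qedhere
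\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sampling}}
\paragraph{One gene.} Let $n=1$. Let $y_1,\dots,y_N$ be the sample, $\nu$ its empirical
distribution, and $v$ the variance of $h$ under $\nu$. Put $\theta=1/(1+r)$ and $d=h-\nu(h)$.
Then $|\theta d|\le\theta r=1-\theta<1$, so $\pi=(1+\theta d)\nu$ belongs to $\PP(\nu)$. We have
$\pi(h)=\nu(h)+\theta v$, and by \eqref{eqn:log},
\[
D(\nu\|\pi)=-\nu\bigl(\ln(1+\theta d)\bigr)\le\frac{\theta^2v}{2\theta}=\frac{\theta v}2 .
\]
Consequently
\begin{equation}\label{eqn:Rlower}
R(\nu)\ge\nu(h)+\frac v{2(1+r)} .
\end{equation}

The right side is an average over pairs of individuals, so we can use Hoeffding's device of
averaging over matchings \cite{Hoeffding}. Put
\[
J=\lfloor N/2\rfloor,\qquad\lambda=\frac{N-1}{N(1+2r)},\qquad\rho=\frac r{1+2r},
\qquad Y_j=-\lambda h(y_j).
\]
The $Y_j$ take values in an interval of length $\lambda r\le\rho$. For a permutation $\sigma$
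of $\{1,\dots,N\}$ let
\[
U_\sigma=\sum_{j=1}^J\Bigl(Y_{\sigma(2j-1)}+Y_{\sigma(2j)}
-\frac{(Y_{\sigma(2j-1)}-Y_{\sigma(2j)})^2}{2(1-\rho)}\Bigr).
\]
The $J$ terms are independent, so Claim~\ref{claim:pair} gives
$\E e^{U_\sigma}\le e^{-2J\lambda\mu(h)}$. The average of $(h(y_j)-h(y_l))^2$ over pairs
$j\ne l$ is $2Nv/(N-1)$. Hence the average of $U_\sigma$ over all $\sigma$ is
\[
-J\Bigl(2\lambda\nu(h)+\frac{\lambda^2Nv}{(N-1)(1-\rho)}\Bigr)
=-2J\lambda\Bigl(\nu(h)+\frac v{2(1+r)}\Bigr)\ \ge\ -2J\lambda R(\nu),
\]
by \eqref{eqn:Rlower}. Convexity of the exponential now gives
$\E e^{-2J\lambda R(\nu)}\le e^{-2J\lambda\mu(h)}$. Since
$2J\lambda\ge(N-1)^2/(N(1+2r))\ge\kappa$, Jensen's inequality gives the same bound with
$\kappa$ in place of $2J\lambda$.

\paragraph{Many genes.} Write $H(\pi_1,\dots,\pi_n)=(\pi_1\otimes\dots\otimes\pi_n)(h)$. For
$0\le j\le n$ let
\[
R_j=\sup_{\pi_1,\dots,\pi_j}\Bigl[H(\pi_1,\dots,\pi_j,\mu_{j+1},\dots,\mu_n)
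-\sum_{i\le j}D(\nu_i\|\pi_i)\Bigr],
\]
where $\pi_i$ ranges over $\PP(\nu_i)$. Thus $R_j$ depends only on $\nu_1,\dots,\nu_j$, and
$R_0=\mu(h)$ and $R_n=R(\nu)$.

Condition on $\nu_1,\dots,\nu_{j-1}$, and fix any admissible $\pi_1,\dots,\pi_{j-1}$. As a
function of $\pi_j$, the quantity $H(\pi_1,\dots,\pi_j,\mu_{j+1},\dots,\mu_n)$ is the mean of
a function on $A_j$ with values in an interval of length $r$. The marginal $\nu_j$ is
independent of the earlier ones, so the one-gene case gives
\[
\E\bigl[e^{-\kappa R_j}\mid\nu_1,\dots,\nu_{j-1}\bigr]\le
\exp\Bigl(-\kappa\Bigl[H(\pi_1,\dots,\pi_{j-1},\mu_j,\dots,\mu_n)
-\sum_{i<j}D(\nu_i\|\pi_i)\Bigr]\Bigr).
\]
The left side does not depend on $\pi_1,\dots,\pi_{j-1}$. Taking the infimum over them bounds
it by $e^{-\kappa R_{j-1}}$. Hence
$\E e^{-\kappa R_n}\le\dots\le e^{-\kappa R_0}$. \qed

\subsection{Proof of Theorem~\ref{thm:general}(a)}
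Apply Lemma~\ref{lem:sampling} to $h=2f/(1+s)$, with $r=2s/(1+s)$. Then
$\kappa=(N-2)(1+s)/(1+5s)$, so $\kappa h=kf$. By \eqref{eqn:compare},
$\kappa R(\nu)\le kF(S\nu)$. Therefore
\[
\E_{\nu\sim B(\mu)}\,e^{-kF(S\nu)}\le e^{-kF(\mu)}
\]
for every $\mu$. This is the supermartingale property, and the tail bound is Ville's
inequality. \qed

\subsection{The reverse inequality}
\begin{lem}\label{lem:reverse}
Let $m=1-s>0$ and $k_+=N(1+m)/m^3$. For every product distribution $\nu$,
\[
\E_{\nu'\sim B(S\nu)}\,e^{-k_+F(\nu')}\ge e^{-k_+F(\nu)} .
\]
\end{lem}
\begin{proof}
Write $F$, $F_{i,a}$ and $V$ for the values at $\nu$. The reflected landscape $1+m-f$ also
takes values in $[m,1]$, and has the same additive variance. Its mean is $F^*=1+m-F$. Let
$\pi$ be the result of applying its selection step to $\nu$. By \eqref{eqn:gain} for the
reflected landscape,
\begin{equation}\label{eqn:loss}
F-F(\pi)\ge\frac{1+m}2\,V .
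\end{equation}
Both $\pi_i(a)$ and $(S\nu)_i(a)$ are at least $m\nu_i(a)$. Since $F\in[m,1]$ we have
$FF^*\ge m$, and so
\[
|\pi_i(a)-(S\nu)_i(a)|=\nu_i(a)\,|F_{i,a}-F|\Bigl(\frac1F+\frac1{F^*}\Bigr)
\le\frac{1+m}m\,\nu_i(a)\,|F_{i,a}-F| .
\]
For $x,y>0$, Taylor's formula gives $x\ln(x/y)-x+y\le(x-y)^2/(2\min\{x,y\})$. Summing over
$i$ and $a$, and then using \eqref{eqn:loss}, we get
\[
N\,D(\pi\|S\nu)\le\frac{N(1+m)^2}{2m^3}\,V\le k_+\bigl(F-F(\pi)\bigr).
\]
Now change the law of the $N$ sampled genotypes from $(S\nu)^{\otimes N}$ to
$\pi^{\otimes N}$, and apply Jensen's inequality. Under the new law $F(\nu')$ has mean
$F(\pi)$, because the marginals of $\nu'$ are independent and unbiased. Thus
\[
\ln\E_{\nu'\sim B(S\nu)}e^{-k_+F(\nu')}\ge-k_+F(\pi)-N\,D(\pi\|S\nu)\ge-k_+F.\qedhere
\]
\end{proof}

\section{Bounding the time to fixation}\label{sec:time}
Let $\Pr_0$ and $\E_0$ refer to the \emph{neutral} process, which starts from the same $\mu^0$
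and has $\mu^{t+1}=\nu^t$. The first lemma is a standard genealogical estimate (see
\cite{Kingman}), which we prove for completeness.

\begin{lem}\label{lem:neutral}
For every integer $T\ge0$, we have $\Pr_0[\tau>T]\le n\,e^{3-T/N}$.
\end{lem}
\begin{proof}
We may assume that $T\ge3N$. Fix a gene. In the neutral process, each of its $N$ copies in a
generation $t\ge1$ picks a uniformly random parent copy in generation $t-1$. Let $C_j$ be the
number of distinct ancestors, $j$ generations earlier, of the copies in generation $T$. If
$C_T=1$, then only one allele of this gene is present in generation $T$.

For $1\le c\le N$, inclusion--exclusion gives
\[
\E_0[C_{j+1}\mid C_j=c]=N\bigl(1-(1-1/N)^c\bigr)
\le c-\frac1N\binom c2+\frac1{N^2}\binom c3\le c-\frac{(c-1)^2}{3N}.
\]
So $x_j=\E_0C_j-1>0$ satisfies $x_{j+1}\le x_j-x_j^2/(3N)$. Hence
$1/x_{j+1}\ge1/x_j+1/(3N)$, and $x_{3N}\le1$. Single out one of the $C_{3N}$ ancestors. Each
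of the others fails to merge with it in the remaining $T-3N$ generations with probability
$(1-1/N)^{T-3N}$. So $\Pr_0[C_T>1]\le e^{3-T/N}$. A union bound over the genes finishes the
proof.
\end{proof}

We return to the process with selection. Write $F_t=F(\nu^t)$ and $V_t=V(\nu^t)$. Put
$\chi_t=V_t/F_t^2$, with $\chi_t=0$ if $F_t=0$.

\begin{lem}\label{lem:budget}
Let $0<y<w=F(\mu^0)$. With probability at least $1-e^{-(N-2)y/5}$,
\[
\sum_{t\ge0}\chi_t\le9\Bigl(\frac1{w-y}-1\Bigr).
\]
\end{lem}
\begin{proof}
Put $k_0=(N-2)/5$ and $Z_t=F_t+V_t/4$. Apply Lemma~\ref{lem:sampling} with $h=f/3$ and
$r=1/3$, so that $\kappa=3k_0$. By \eqref{eqn:slack} we have $R(\nu^t)\le Z_t/3$. Hence,
conditionally on the earlier generations, $e^{-k_0Z_t}$ has mean at most
$e^{-k_0F(\mu^t)}$. For $t\ge1$, \eqref{eqn:gain} gives $F(\mu^t)\ge Z_{t-1}+V_{t-1}/4$.
Therefore
\[
M_t=\exp\Bigl(-k_0\Bigl[Z_t-\frac14\sum_{j<t}V_j\Bigr]\Bigr)
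\]
is a supermartingale with $\E M_0\le e^{-k_0w}$. By Ville's inequality, with probability at
least $1-e^{-k_0y}$ the expression in square brackets exceeds $w-y$ for all $t$. On this
event,
\[
W_t:=w-y+\frac14\sum_{j\le t}V_j\ \le\ F_t+\frac{V_t}2\qquad\text{for all }t\ge0 .
\]

We bound the right side in two ways. By \eqref{eqn:gain} it is at most $F(\mu^{t+1})\le1$.
Next, the function $x\mapsto F_{i,x_i}(\nu)-F(\nu)$ is the projection of $f$, in $L^2(\nu)$,
onto the mean-zero functions of $x_i$. These $n$ subspaces are orthogonal, so Bessel's
inequality gives $V(\nu)\le\nu(f^2)\le F(\nu)$. Thus $W_t\le1$ and $F_t\ge\frac23W_t$. With
$W_{-1}=w-y$, we conclude that
\[
\sum_{t\ge0}\chi_t\le9\sum_{t\ge0}\frac{W_t-W_{t-1}}{W_t^2}
\le9\sum_{t\ge0}\Bigl(\frac1{W_{t-1}}-\frac1{W_t}\Bigr)
\le9\Bigl(\frac1{w-y}-1\Bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:change}
For every $x\ge0$ and every integer $T\ge0$,
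\[
\Pr\Bigl[\tau>T\text{ and }\sum_{t<T}\chi_t\le x\Bigr]\le
\bigl(e^{Nx}\,{\Pr}_0[\tau>T]\bigr)^{1/2}.
\]
\end{lem}
\begin{proof}
Selection does not enlarge supports. So the law of the sampled genotypes in generations
$0,\dots,T$ has a density with respect to the neutral law. This density is
$L=\prod_{t<T}L_t$, where $L_t$ is the product of $(S\nu^t)(y)/\nu^t(y)$ over the $N$ genotypes
$y$ of generation $t+1$. If $F_t=0$ then $L_t=1$. Otherwise,
\[
\E_0[L_t^2\mid\text{generations }0,\dots,t]
=\prod_{i=1}^n\Bigl(1+\sum_a\nu^t_i(a)\frac{(F_{i,a}(\nu^t)-F_t)^2}{F_t^2}\Bigr)^N
\le e^{N\chi_t}.
\]
It follows that $\E_0[L^2\exp(-N\sum_{t<T}\chi_t)]\le1$. Let $\mathcal E$ be the event in the
lemma. Then $\E_0[L^2\mathbf 1_{\mathcal E}]\le e^{Nx}$, and the Cauchy--Schwarz inequality
applied to $\Pr[\mathcal E]=\E_0[L\mathbf 1_{\mathcal E}]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
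Put $y=5\ln(2/\delta)/(N-2)$. The hypothesis says that $y\le w/2$, and it implies that
$N\ge9$. By Lemma~\ref{lem:budget}, with probability at least $1-\delta/2$,
\[
\sum_t\chi_t\le9\,\frac{1-w+y}{w-y}\le x:=18\,\frac{1-w+y}{w}.
\]
By Lemmas~\ref{lem:neutral} and~\ref{lem:change},
$\Pr[\tau>T]\le\delta/2+(ne^{Nx+3-T/N})^{1/2}$. This is at most $\delta$ as soon as
\[
T\ge N\ln n+N^2x+3N+2N\ln(2/\delta).
\]
Since $N/(N-2)\le9/7$, we have $18N^2y/w\le116(N/w)\ln(2/\delta)$. Also
$3N+2N\ln(2/\delta)\le7(N/w)\ln(2/\delta)$. So the stated bound on $T$ suffices.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}
Let the landscape be Boolean. Then $w=F(\mu^0)=1-s+sp$. Almost surely, both $F(\mu^t)$ and
$F(\nu^t)$ are eventually equal to $f(X)$. For any $\lambda>0$, writing $c=\lambda s$,
\begin{equation}\label{eqn:limit}
\E e^{-\lambda f(X)}-e^{-\lambda w}
=e^{-\lambda(1-s)}(1-e^{-c})\bigl(K(c,p)-\fix\bigr).
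\end{equation}
Also, by the concavity of $x\mapsto1-e^{-x}$,
\begin{equation}\label{eqn:Kbounds}
(1-p)\,e^{-cp}\ \le\ 1-K(c,p)=e^{-cp}\,\frac{1-e^{-c(1-p)}}{1-e^{-c}}\ \le\ e^{-cp}.
\end{equation}

\paragraph{Part (a).} Theorem~\ref{thm:general}(a) and bounded convergence give
$\E e^{-kf(X)}\le e^{-kw}$. Since $ks=c_-$, the claim follows from \eqref{eqn:limit} and
\eqref{eqn:Kbounds}.

\paragraph{Part (b).} By Lemma~\ref{lem:reverse}, the sequence $e^{-k_+F(\nu^t)}$ is a bounded
submartingale. Since $\E F(\nu^0)=w$, Jensen's inequality gives
$\E e^{-k_+F(\nu^0)}\ge e^{-k_+w}$. Hence $\E e^{-k_+f(X)}\ge e^{-k_+w}$. Now $m=1/(1+\eps)$ and
$s=\eps m$, so $k_+s=N\eps(1+\eps)(2+\eps)=c_+$. Again the claim follows from
\eqref{eqn:limit} and \eqref{eqn:Kbounds}.

\paragraph{Part (c).} We have $c_-p\ge(N-2)sp/3\ge\ln(4/\delta)$. So by part (a), $g(X)=0$ with
probability at most $\delta/4$. Since $w\ge sp$, Theorem~\ref{thm:general}(b) applies with
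$\delta/2$ in place of $\delta$. We have $1-w\le s$ and $\ln(4/\delta)\le Ns/10$, so the time
that it requires is at most
\[
N\ln n+(18+12.5)\,N^2\,\frac sw .
\]
Finally $s/w\le\min\{\eps,1/p\}$, because $w\ge1-s$ and $w\ge sp$. So with probability at
least $1-\delta$ we have both $\tau\le T$ and $g(X)=1$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:kimura}]
For $\lambda\ge1$ we have $1-e^{-\lambda cp}\le\lambda(1-e^{-cp})$ and
$1-e^{-\lambda c}\ge1-e^{-c}$. Hence $K(\lambda c,p)\le\lambda K(c,p)$. Apply this to the two
inequalities $c_-\le2N\eps\le c_+$, and use parts (a) and (b). The last statement is part (a)
with $s=1$.
\end{proof}

\section{The lower bound for parity}\label{sec:parity}
\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Here $A_i=\{-1,1\}$ and $g(x)=(1+\prod_ix_i)/2$. For a product distribution $\nu$, let $b_i$ be
the mean of $x_i$. Put $\Pi=\prod_jb_j$ and $\Pi_i=\prod_{j\ne i}b_j$. Then
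\[
F(\nu)=1-\frac s2(1-\Pi),\qquad F_{i,a}(\nu)-F(\nu)=\frac s2(a-b_i)\,\Pi_i .
\]
If $|\Pi_i|\le1/2$, then $F(\nu)\ge1/4$. In that case the total variation distance between
$\nu_i$ and $(S\nu)_i$ is $s(1-b_i^2)|\Pi_i|/(4F(\nu))\le|\Pi_i|$. If $|\Pi_i|>1/2$, the
distance is at most $1<2|\Pi_i|$. So it is always at most $2|\Pi_i|$.

In the neutral process the genes are independent, and each sampling step multiplies the mean of
$1-b_j^2$ by $1-1/N$. For $t\le T$ we have
$(1-1/N)^{t+1}\ge e^{-(T+1)/(N-1)}\ge n^{\eta-1}$. Hence at $\nu^t$,
\[
\E_0|\Pi_i|\le(\E_0\Pi_i^2)^{1/2}\le(1-n^{\eta-1})^{(n-1)/2}\le\zeta:=\exp(-n^\eta/4).
\]
Start the two processes from the same sample. As long as they agree, couple each of the $Nn$
allele draws of the next generation optimally. They first disagree in a given generation
$t\le T$ with probability at most $2Nn\zeta$. So they agree through generation $T$ except with
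probability at most $2NnT\zeta$. Finally, $\nu^T(g)\ge3/4$ means that $\Pi\ge1/2$ at $\nu^T$.
Since $|\Pi|\le|\Pi_1|$, Markov's inequality shows that this has neutral probability at most
$2\zeta$.
\end{proof}

\end{document}
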